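# A short proof of equivariant perfection for rank two holomorphic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wentworth and Wilkin proved that the Yang–Mills–Higgs flow defines an equivariantly perfect stratification of the singular space of rank two holomorphic pairs on a Riemann surface. We give a short proof that uses no Morse theory on singular spaces and treats all degrees and stability parameters at once. It also works over the integers.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a compact connected Riemann surface of genus $g$ and area $2\pi$. Let $E$ be a Hermitian bundle on $M$ of rank 2 and degree $d>0$, and fix $\tau\in(d/2,d)$. Write $\mathcal A$ for the space of unitary connections, $\mathcal G$ and $\mathcal G^c$ for the unitary and complex gauge groups, and $E_A=(E,\bar\partial_A)$. The space of pairs is
$$\mathcal B=\{(A,\Phi):\bar\partial_A\Phi=0\},\qquad \mathrm{pr}:\mathcal B\to\mathcal A .$$

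For $x=(A,\Phi)$ define:

- $\mu_+(x)$ is the largest slope of a nonzero subbundle of $E_A$, with $E_A$ itself allowed.
- $m(x)$ is the degree of the zero divisor $\operatorname{div}\Phi$ if $\Phi\ne0$, and $m(x)=\mu_+(x)$ if $\Phi=0$. Thus $m\le\mu_+$.
- $\mu_-(x)=d-m(x)$. This is the smallest slope of a nonzero quotient bundle of $E_A$ in which $\Phi$ maps to zero.

Put
$$\delta(x)=\max\{0,\ \mu_+(x)-\tau,\ \tau-\mu_-(x)\},\qquad X_s=\{x\in\mathcal B:\delta(x)\le s\}.$$
The function $\delta$ is $\mathcal G^c$-invariant and takes a discrete set of values. Its level sets form the *modified Morse stratification* of [WW, Definitions 2.3 and 2.9, Theorem 3.11]. The set $X_0$ consists of Bradlow's $\tau$-semistable pairs [Br].

The Yang–Mills–Higgs functional is $\|K\|_{L^2}^2$, where $K$ is the Hermitian endomorphism
$$K(A,\Phi)=i{*F_A}+\Phi\Phi^*-\tau .$$
Its downward gradient flow, normalised as usual to be tangent to the $\mathcal G^c$-orbits, is
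$$\tfrac{d}{dt}\bar\partial_A=\bar\partial_AK,\qquad \tfrac{d}{dt}\Phi=-K\Phi. \tag{1}$$
The flow line from $x$ converges to a critical point $x_\infty$, at which $K$ has constant eigenvalues (see §5).

Throughout, cohomology has coefficients in $\mathbb Z$ or in any field.

**Theorem 1.** *Let $d/2<\tau<d$.*

*(a) The stratification is defined by the flow: $\delta(x)$ is the largest absolute value of an eigenvalue of $K(x_\infty)$.*

*(b) The stratification is equivariantly perfect. Each $X_s$ is open, and $H^*(B\mathcal G)\to H^*_{\mathcal G}(X_s)$ is onto. Hence, for $0\le s'<s$, there are short exact sequences*
$$0\to H^*_{\mathcal G}(X_s,X_{s'})\to H^*_{\mathcal G}(X_s)\to H^*_{\mathcal G}(X_{s'})\to0 .$$

### 1.2. Previous work

Atiyah and Bott [AB] proved perfection for bundles without a section. Thaddeus [Th] computed the Betti numbers of the smooth moduli spaces of pairs by wall-crossing.

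Theorem 1, with rational coefficients and $g\ge2$, is the main theorem of Wentworth and Wilkin [WW, Theorems 1.1 and 3.11]. To my knowledge theirs is the only proof in the literature. Their method extends [DWWW] and is continued in [WW2, Wi]. It has four stages.

1. The strata of the flow are identified using the Hitchin–Kobayashi correspondence and local analysis of the flow near the critical sets.
2. The cohomology of the negative normal spaces is computed. Some of these spaces are singular and nonlinear.
3. A Morse–Bott lemma is proved for these spaces by a series of excisions, and the failures of perfection at different critical sets are shown to cancel. This settles $d>4g-4$.
4. Smaller degrees are reached by a descending induction on $d$, which contains an induction on $\tau$ and uses projectivity of the moduli spaces.

### 1.3. What is new

The main idea is to let the two bounds defining $X_s$ vary independently. Put
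$$X(a,b)=\{x\in\mathcal B:\ \mu_+(x)\le a,\ m(x)\le b\},$$
so that $X_s=X(\tau+s,\ d-\tau+s)$. Call an equivariant class *tautological* if it comes from $H^*(B\mathcal G)$. Call a $\mathcal G$-space *full* if all its equivariant classes are tautological.

**Theorem 2.** *If $b\ge0$ and $a\ge\max(b,d-b)$, then $X(a,b)$ is open and full.*

This contains Theorem 1(b). We show that fullness does not depend on $a$, and then move $a$ to a convenient value.

- If $b\ge d/2$, take $a=b$. Scaling $\Phi$ to zero reduces the claim to the theorem of Atiyah and Bott. This one retraction takes care of all the singular points.
- If $b<d/2$, take $a=d$. The space is then the manifold of nonzero sections with at most $b$ zeros, and one Chern class identity shows that it is full.

This replaces stages 2–4. Stage 1 is replaced by a growth estimate for the gauge transformations along a flow line.

Apart from textbook facts, we quote only the Atiyah–Bott theory of bundles and the existence and convergence of the flow. Both are also inputs to [WW]. No result of [WW] is used. The two-parameter statement and the integer coefficients go beyond [WW].

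Several ideas are borrowed. The loci $Z_j$ and $Y_k$ below appear as strata in [WW] and underlie the flips of [Th]. Identity (4) is a variant of the diagonal argument of Ellingsrud–Strømme and Beauville [ES, Be]. Rescaling gauge transformations to obtain a limiting holomorphic map is Donaldson's device [Do].

## 2. Standard tools

In §§2–4 we follow [AB, §14] and take connections of class $W^{1,2}$, and sections and gauge transformations of class $W^{2,2}$. Every $\mathcal G^c$-orbit contains a smooth point. Completion does not change the equivariant cohomology of a $\mathcal G^c$-invariant subset of $\mathcal B$. Indeed, the smooth and completed actions on $\mathcal A$ have the same finite-dimensional local slices, over which all holomorphic sections and isomorphisms are smooth. So the two action groupoids are equivalent, and $\mathcal G^c/\mathcal G$ is contractible in both cases.

We write $Y_{h\mathcal G}$ for the homotopy quotient of $Y$. The gauge group of a line bundle is $\mathcal T=\operatorname{Map}(M,U(1))$, and $B\mathcal T\simeq BU(1)\times(S^1)^{2g}$.

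**Gysin sequences.** Let $i:Z\hookrightarrow U$ be closed and invariant. Suppose that near $Z$ the space $U$ is a complex manifold, in which $Z$ is a complex submanifold of finite codimension $c$. Excision and the Thom isomorphism give an exact sequence
$$\cdots\to H_{\mathcal G}^{*-2c}(Z)\xrightarrow{\ i_!\ }H^*_{\mathcal G}(U)\to H^*_{\mathcal G}(U\setminus Z)\to\cdots .$$
Gysin maps are functorial and commute with transverse pullback. The composite $i^*i_!$ is multiplication by the Euler class of the normal bundle. Exactness gives two rules.

- **(Add)** If $U\setminus Z$ is full and the image of $i_!$ is tautological, then $U$ is full.
- **(Remove)** If $U$ is full and the Euler class is not a zero divisor, then $U\setminus Z$ is full.

**The Euler class criterion** [AB, §13]. Let $U(1)\times\Gamma'$ act on a complex vector bundle of rank $c$ over $Y$. Suppose that $U(1)$ acts trivially on $Y$ and with weight $-1$ on the fibres. In
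$$H^*_{U(1)\times\Gamma'}(Y)=H^*_{\Gamma'}(Y)[u],$$
the Euler class is $(-u)^c$ plus lower powers of $u$. So it is not a zero divisor.

**The Atiyah–Bott strata** [AB, §§7, 13–15]. The sets $\mathcal A_{\le a}=\{\mu_+\le a\}\subset\mathcal A$ are open. For an integer $k>d/2$ put $\mathcal A_k=\{\mu_+=k\}$. For $A\in\mathcal A_k$, let $L_A\subset E_A$ be the unique line subbundle of degree $k$.

- **(AB1)** $\mathcal A_k$ is a closed complex submanifold of $\mathcal A_{\le k}$. Its normal bundle $N_k$ has as fibre the quotient $H^1(\operatorname{Hom}(L_A,E_A/L_A))$ of $T_A\mathcal A=\Omega^{0,1}(\operatorname{End}E)$. Its rank is $2k-d+g-1$.
- **(AB2)** Fix a smooth orthogonal splitting $E=L\oplus Q$ with $\deg L=k$, and put $\Gamma=\mathcal G(L)\times\mathcal G(Q)$. Then $\mathcal A_k=\mathcal G\times_\Gamma\{A: L\text{ is holomorphic}\}$.
- **(AB3)** Every $\mathcal A_{\le a}$ is full.

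The last fact holds for all our coefficients: it follows from the criterion and (Remove), because $\mathcal A$ is contractible and the codimensions tend to infinity.

**Localising Dolbeault classes.** For a holomorphic bundle $F$ on $M$,
$$\text{every class in }H^1(F)\text{ has a representative supported in any prescribed disc.} \tag{2}$$
Otherwise Serre duality would give a nonzero holomorphic section of $F^*\otimes\omega_M$ vanishing on the disc.

It follows that
$$\mathcal P=\{(A,\Phi)\in\mathcal B:\Phi\neq0\}$$
is a complex Hilbert manifold. Indeed, the linearised equation is $(\alpha,\varphi)\mapsto\bar\partial_A\varphi+\alpha\Phi$. Its image contains all exact forms, and all forms supported in a disc where $\Phi$ has no zero. By (2) it is onto.

## 3. Sections with few zeros

In this section only, $E$ has rank $r\in\{1,2\}$ and arbitrary degree. Let $\mathcal P_{\le j}$ and $Z_j$ be the subsets of $\mathcal P$ on which $\operatorname{div}\Phi$ has degree at most $j$ and exactly $j$, respectively.

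**Proposition 3.** *For every integer $j\ge0$, the set $\mathcal P_{\le j}$ is open and full.*

For $r=1$ this is Macdonald's theorem on generators for the cohomology of symmetric products [Ma]. The same proof covers both ranks.

*Proof.* Let $S=S^jM$ be the compact manifold of effective divisors of degree $j$. Let $V\to\mathcal A\times S$ be the equivariant bundle of rank $rj$ with fibre $H^0(E_A|_D)$ at $(A,D)$. Its pullback to $\mathcal P\times S$ has the equivariant section
$$\sigma(A,\Phi,D)=\Phi|_D .$$

Both have a simple description near a point $(A_0,D_0)$. Choose a coordinate disc containing $D_0$, and write $\bar\partial_A=\bar\partial+\alpha$ in an $A_0$-holomorphic frame. Let $C$ be a bounded right inverse of $\bar\partial$ on the disc. For small $\alpha$, the solution of $\gamma+C(\alpha\gamma)=1$ is an $A$-holomorphic frame depending holomorphically on $A$. Divisors near $D_0$ are monic polynomials $p$ of degree $j$. In these terms $V=(\mathbb C[z]/p)^r$, and $\sigma$ is the remainder of $\Phi$ on division by $p$. Quotient and remainder are Cauchy integrals, so they are holomorphic in all parameters. Thus $V$ and $\sigma$ are holomorphic.

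The zero set of $\sigma$ projects onto $\mathcal P\setminus\mathcal P_{\le j-1}$. This image is closed because $S$ is compact. As $j$ is arbitrary, openness follows.

Let $\Sigma$ be the zero set of $\sigma$ in $\mathcal P_{\le j}\times S$. It is the graph of $\operatorname{div}:Z_j\to S$.

*Step 1: $\sigma$ is transverse to zero along $\Sigma$, and $\Sigma$ projects isomorphically onto $Z_j$, which is a closed submanifold of $\mathcal P_{\le j}$.*

Let $(A,\Phi,D)\in\Sigma$. Every element of the fibre of $V$ is $\varphi|_D$ for some section $\varphi$ that is holomorphic near $D$. The form
$$\alpha=-(\bar\partial_A\varphi)\,\Phi^*/|\Phi|^2$$
vanishes near $D$, and $(\alpha,\varphi)$ is tangent to $\mathcal P$. The derivative of $\sigma$ in this direction is $\varphi|_D$. This proves transversality.

Locally $\Phi=p\Psi$ with $\Psi$ nowhere zero. If $\deg q<j$, then $\Phi\equiv-\varepsilon q\Psi$ modulo $p+\varepsilon q$. So the derivative of $\sigma$ along $q\in T_DS$ is $-q\Psi \bmod p$, which vanishes only for $q=0$. Hence $\Sigma\to\mathcal P_{\le j}$ is an immersion. It is injective and proper, so it is a closed embedding. Its codimension is $(r-1)j$.

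*Step 2: the restriction $H^*_{\mathcal G}(\mathcal A\times S)\to H^*_{\mathcal G}(\Sigma)=H^*_{\mathcal G}(Z_j)$ is onto.*

We may assume $Z_j\neq\emptyset$. Divide $\Phi$ by the canonical section of $\mathcal O(D)$. This identifies the fibre of $\operatorname{div}$ over $D$ with the space of pairs $(A',\Psi)$ on $E(-D)$ such that $\Psi$ is nowhere zero. The family of smooth bundles $\mathcal O(D)$ is locally trivial over $S$, so $\operatorname{div}$ is an equivariantly locally trivial fibration.

For any nowhere zero section $\Psi$, the structures $A'$ making it holomorphic form an affine space. This space has a base point depending continuously on $\Psi$, namely $\bar\partial_0-(\bar\partial_0\Psi)\Psi^*/|\Psi|^2$ for a fixed operator $\bar\partial_0$. So the equivariant map $(A',\Psi)\mapsto\Psi/|\Psi|$ is a homotopy equivalence from the fibre to the space of unit sections of $E(-D)$.

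The group $\mathcal G$ acts transitively on unit sections. For $r=1$ the stabiliser is trivial. For $r=2$ it is the gauge group of $\Psi^\perp$, which $\det:\mathcal G\to\mathcal T$ maps isomorphically onto $\mathcal T$. Therefore the maps
$$(Z_j)_{h\mathcal G}\to S\quad(r=1),\qquad (Z_j)_{h\mathcal G}\to B\mathcal T\times S\quad(r=2) \tag{3}$$
are weak equivalences on each fibre over $S$, and hence are weak equivalences. Both factor through $B\mathcal G\times S\simeq(\mathcal A\times S)_{h\mathcal G}$. This proves Step 2.

*Step 3: induction on $j$.*

Let $i:Z_j\hookrightarrow\mathcal P_{\le j}$ be the inclusion. By Step 2, every class on $Z_j$ is $\xi|_\Sigma$ for some $\xi\in H^*_{\mathcal G}(\mathcal A\times S)$. By Step 1, its Gysin image in $\mathcal P_{\le j}\times S$ is the pullback of $c_{rj}(V)\,\xi$. Integrating over $S$ gives
$$i_!(\xi|_\Sigma)=\mathrm{pr}^*\int_S c_{rj}(V)\,\xi . \tag{4}$$
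The integral lies in $H^*_{\mathcal G}(\mathcal A)=H^*(B\mathcal G)$, so the image of $i_!$ is tautological. Now apply (Add) inductively, starting from $\mathcal P_{\le-1}=\emptyset$. ∎

## 4. Proof of perfection

Again let $E$ have rank 2 and degree $d>0$. For an integer $k>d/2$ put
$$Y_k=\{(A,\Phi)\in\mathcal B:\ A\in\mathcal A_k,\ \Phi\notin H^0(L_A)\}\subset\mathcal P .$$
On $Y_k$, the image of $\Phi$ in $E_A/L_A$ is a nonzero section that vanishes on $\operatorname{div}\Phi$. Hence
$$0\le m\le d-k\quad\text{on }Y_k. \tag{5}$$

**Lemma 4.**

*(i) The map $\mathrm{pr}:\mathcal P\to\mathcal A$ is transverse to $\mathcal A_k$ along $Y_k$.*

*(ii) The map $\mathrm{pr}^*:H^*_{\mathcal G}(\mathcal A_k)\to H^*_{\mathcal G}(Y_k)$ is onto.*

*(iii) The Euler class of $\mathrm{pr}^*N_k$ is not a zero divisor in $H^*_{\mathcal G}(Y_k)$.*

*Proof.* (i) Given $(A,\Phi)\in Y_k$, choose a disc on which $E=L_A\oplus\mathbb C\Phi$. By (2), every normal vector in (AB1) is represented by a form supported in this disc. Lift it to $\alpha\in\Omega^{0,1}(\operatorname{End}E)$ with $\alpha\Phi=0$. Then $(\alpha,0)$ is tangent to $\mathcal P$ and maps to the given normal vector.

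(ii) By (AB2), we may fix $L_A=L$ and replace $\mathcal G$ by $\Gamma$. A point of $Y_k$ then consists of connections on $L$ and $Q$, a form $\beta\in\Omega^{0,1}(\operatorname{Hom}(Q,L))$, and sections $\Phi_L,\Phi_Q$ with
$$\bar\partial\Phi_L+\beta\Phi_Q=0,\qquad\bar\partial\Phi_Q=0,\qquad\Phi_Q\ne0 .$$
Scaling $(\beta,\Phi_L)$ to zero is a $\Gamma$-equivariant deformation retraction onto $\mathcal A(L)\times\mathcal P(Q)$. So on homotopy quotients, $Y_k\to\mathcal A_k$ becomes
$$B\mathcal G(L)\times\mathcal P(Q)_{h\mathcal G(Q)}\longrightarrow B\mathcal G(L)\times B\mathcal G(Q). \tag{6}$$
This is onto in cohomology, by Proposition 3 in rank 1 and the Künneth formula.

(iii) The constant gauge transformations of $L$ form a direct factor $U(1)$ of $\Gamma$. They act trivially on $\mathcal A(L)\times\mathcal P(Q)$, and with weight $-1$ on $H^1(\operatorname{Hom}(L,Q))$. The Euler class criterion applies. ∎

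*Proof of Theorem 2, and hence of Theorem 1(b).* Since $m\le\mu_+$, with equality when $\Phi=0$,
$$X(a,b)=\mathrm{pr}^{-1}(\mathcal A_{\le a})\cap\big(\mathcal P_{\le\lfloor b\rfloor}\cup\mathrm{pr}^{-1}(\mathcal A_{\le b})\big).$$
This set is open.

Fix $b$, and let $a$ increase from $a_0=\max(b,d-b)\ge d/2$. The set $X(a,b)$ changes only when $a$ reaches an integer $k>a_0$. Consider a pair with $\mu_+=k$. If $\Phi\in H^0(L_A)$, including $\Phi=0$, then $m=k>b$. Otherwise $m\le d-k<b$, by (5). So the set added at $a=k$ is exactly $Y_k$.

Put $U=X(k,b)$. We claim that $U$ is full if and only if $U\setminus Y_k$ is full. The set $Y_k$ is the preimage of $\mathcal A_k$ under $\mathrm{pr}:U\to\mathcal A_{\le k}$, so it is closed in $U$. By Lemma 4(i) it is a submanifold of the smooth open subset $U\cap\mathcal P$, with normal bundle $\mathrm{pr}^*N_k$.

If $U$ is full, then so is $U\setminus Y_k$, by Lemma 4(iii) and (Remove).

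For the converse, let $i:Y_k\to U$ and $i':\mathcal A_k\to\mathcal A_{\le k}$ be the inclusions. By Lemma 4(ii), every class on $Y_k$ has the form $\mathrm{pr}^*\xi$. By transversality,
$$i_!\,\mathrm{pr}^*\xi=\mathrm{pr}^*\,i'_!\,\xi ,$$
and this class is tautological by (AB3). So (Add) applies, and the claim follows.

It therefore suffices to find one $a\ge a_0$ for which $X(a,b)$ is full.

If $b\ge d/2$, take $a=b$. Then $X(b,b)=\mathrm{pr}^{-1}(\mathcal A_{\le b})$. Scaling $\Phi$ to zero retracts this set equivariantly onto $\mathcal A_{\le b}$, which is full by (AB3).

If $b<d/2$, take $a=d$. A pair with $m\le b$ has $\Phi\neq0$. If its bundle is unstable, the pair lies in some $Y_k$, and then $k\le d$ by (5). So $X(d,b)=\mathcal P_{\le\lfloor b\rfloor}$, which is full by Proposition 3. ∎

## 5. The strata are those of the flow

We use the following analytic result.

**Convergence theorem** (Trautwein [Tr, Theorem A]; for existence see also [Ho, Ve]). *For every smooth $x\in\mathcal B$, equation (1) has a unique solution $x_t=(A_t,\Phi_t)\in\mathcal B$, $t\ge0$, with $x_0=x$. It converges in $W^{1,2}\times W^{2,2}$ to a critical point $x_\infty=(A_\infty,\Phi_\infty)$. That is, $K_\infty=K(x_\infty)$ satisfies $d_{A_\infty}K_\infty=0$ and $K_\infty\Phi_\infty=0$.*

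Trautwein allows any Hamiltonian Kähler fibre that has an analytic metric and a proper analytic moment map, contains no nonconstant holomorphic sphere, and is equivariantly convex at infinity. Our fibre, $\mathbb C^2$ with its $U(2)$-action, satisfies these conditions with the convex function $|v|^2$.

*Proof of Theorem 1(a).* Let $x=(A,\Phi)$ and $K_t=K(x_t)$, so that $K_t\to K_\infty$ in $L^2$. Since $K_\infty$ is parallel, its eigenvalues $\lambda_1\le\lambda_2$ are constant and its eigenbundles are parallel. Put $\rho=\max(-\lambda_1,\lambda_2)$. We must show that $\delta(x)=\rho$.

Define $h_t\in\mathcal G^c$ by $\dot h_t=-K_th_t$ and $h_0=1$. By (1), the map $h_t:E_A\to E_{A_t}$ is a holomorphic isomorphism taking $\Phi$ to $\Phi_t$.

Integrals and norms below use the area measure divided by $2\pi$. Let $\Pi_F$ denote orthogonal projection onto a holomorphic subbundle or quotient bundle $F$, the latter identified with the orthogonal complement of the kernel. For any connection $A'$, the Chern–Weil formula gives
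$$\deg F\le\int\operatorname{tr}(\Pi_F\, i{*F_{A'}})\ \text{ for subbundles},\qquad \deg F\ge\int\operatorname{tr}(\Pi_F\, i{*F_{A'}})\ \text{ for quotients}. \tag{7}$$

*The inequality $\delta(x)\le\rho$.* Apply (7) with $i{*F_{A_t}}=K_t+\tau-\Phi_t\Phi_t^*$. The last term is nonpositive, and it contributes nothing on a quotient in which $\Phi_t$ maps to zero. Hence
$$\mu_+(x)\le\tau+\lambda_2+\|K_t-K_\infty\|_{L^2},\qquad \mu_-(x)\ge\tau+\lambda_1-\|K_t-K_\infty\|_{L^2}.$$
Let $t\to\infty$.

*The inequality $\delta(x)\ge\rho$.* We may assume $\rho>0$. Put $\bar\lambda=(\lambda_1+\lambda_2)/2$. If $\Phi_\infty=0$, then $\bar\lambda=d/2-\tau<0$. If $\Phi_\infty\ne0$, then exactly one eigenvalue is zero. In both cases $\bar\lambda\neq0$.

Let $\lambda=\pm\rho$ have the sign of $\bar\lambda$. It is an eigenvalue, and its eigenbundle $E_\lambda$ is a holomorphic direct summand of $E_{A_\infty}$. This summand is orthogonal to $\Phi_\infty$, so $i{*F_{A_\infty}}=\tau+\lambda$ on it. By (7), $E_\lambda$ is semistable of slope $\tau+\lambda$.

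Suppose first that $\bar\lambda<0$, so that $\lambda=\lambda_1=-\rho$. Put $n_t=\|h_t\|_{L^2}$ and $f_t=h_t/n_t$. Then
$$\frac d{dt}\int\log|\det h_t|=-\int\operatorname{tr}K_t\longrightarrow-2\bar\lambda,\qquad \frac d{dt}\log n_t=-\langle K_tf_t,f_t\rangle_{L^2}.$$
Since $|h_t|^2\ge|\det h_t|$, the first formula and Jensen's inequality give
$$\log n_t\ge-\bar\lambda t+o(t).$$
Thus $n_t\to\infty$, and the second formula gives $\liminf_{t\to\infty}\langle K_tf_t,f_t\rangle\le\bar\lambda$.

The maps $f_t:E_A\to E_{A_t}$ are holomorphic and have unit $L^2$ norm, and $A_t$ converges in $L^4$. The elliptic estimate for $\bar\partial$ therefore bounds $f_t$ in $W^{1,4}$, which embeds compactly in $C^0$. So along a suitable sequence of times, $f_t$ converges uniformly to a holomorphic map $f:E_A\to E_{A_\infty}$ with
$$\|f\|_{L^2}=1,\qquad\langle K_\infty f,f\rangle\le\bar\lambda,\qquad f\Phi=\lim\Phi_t/n_t=0 .$$
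The first two relations force the component of $f$ in $E_\lambda$ to be nonzero. The image of this component is a quotient bundle of $E_A$ in which $\Phi$ maps to zero. It is also a subsheaf of the semistable bundle $E_\lambda$. Hence $\mu_-(x)\le\tau-\rho$, and $\delta(x)\ge\rho$.

Now suppose that $\bar\lambda>0$, so that $\lambda=\lambda_2=\rho$. Apply the same argument to $h_t^{-1}$, whose derivative is $h_t^{-1}K_t$. It gives $\log\|h_t^{-1}\|_{L^2}\ge\bar\lambda t+o(t)$, and then a holomorphic map $f:E_{A_\infty}\to E_A$ with
$$\|f\|_{L^2}=1,\qquad\langle fK_\infty,f\rangle\ge\bar\lambda .$$
So $f$ is nonzero on $E_\lambda$. By semistability, the subsheaf $f(E_\lambda)\subset E_A$ has slope at least $\tau+\rho$. Hence $\mu_+(x)\ge\tau+\rho$, and again $\delta(x)\ge\rho$. ∎

## 6. Consequences

**Kirwan surjectivity** [WW, Theorem 1.2] is the case $s=0$ of Theorem 1(b), now with integer coefficients.

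**Twisting** [WW, Theorem 1.3]. Twisting a pair by an effective divisor of degree $k$ raises both $\mu_+$ and $\mu_-$ by $k$. It therefore maps $X_0$ equivariantly into the $(\tau+k)$-semistable pairs of degree $d+2k$. The induced map on equivariant cohomology is onto, because the surjection from $H^*(B\mathcal G)$ factors through it.

**Absence of torsion.** The ring $H^*(B\mathcal G;\mathbb Z)$ is free of finite rank in each degree [AB, §2]. Let $X=X(a,b)$ be as in Theorem 2. Since $X$ is full over $\mathbb F_p$, every equivariant class modulo $p$ lifts to an integral class. By the Bockstein sequence, $H^*_{\mathcal G}(X;\mathbb Z)$ has no $p$-torsion for any prime $p$. It is finitely generated in each degree, and hence free. So the short exact sequences of Theorem 1(b) split over $\mathbb Z$ as well.

**Poincaré series.** Since all the spaces involved are full, the Gysin sequences in §§3–4 break into short exact sequences. The set $X_0$ is the union of the $Z_j$ with $j\le d-\tau$, with the $Y_{d-j}$ for $j<d-\tau$ removed. By (3) and (6), both $Z_j$ and $Y_{d-j}$ have homotopy quotient $B\mathcal T\times S^jM$. Their codimensions are $j$ and $d+g-1-2j$. Therefore, over any field and for every $\tau\in(d/2,d)$,
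$$P^{\mathcal G}_t(X_0)=\frac{(1+t)^{2g}}{1-t^2}\Bigg(\sum_{0\le j\le d-\tau}t^{2j}P_t(S^jM)-\sum_{0\le j<d-\tau}t^{2(d+g-1-2j)}P_t(S^jM)\Bigg).$$
For $\tau\notin\mathbb Z$ this is Thaddeus's formula [Th], multiplied by $(1+t)^{2g}$ because the determinant is not fixed. For $\tau\in\mathbb Z$ it gives the series computed in [WW, Theorem 4.2].

## References

[AB] M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523–615.

[Be] A. Beauville, *Sur la cohomologie de certains espaces de modules de fibrés vectoriels*, in Geometry and Analysis (Bombay, 1992), Tata Institute, 1995, 37–40.

[Br] S. B. Bradlow, *Special metrics and stability for holomorphic bundles with global sections*, J. Differential Geom. 33 (1991), 169–213.

[Do] S. K. Donaldson, *A new proof of a theorem of Narasimhan and Seshadri*, J. Differential Geom. 18 (1983), 269–277.

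[DWWW] G. Daskalopoulos, J. Weitsman, R. A. Wentworth and G. Wilkin, *Morse theory and hyperkähler Kirwan surjectivity for Higgs bundles*, J. Differential Geom. 87 (2011), 81–115.

[ES] G. Ellingsrud and S. A. Strømme, *Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$*, J. Reine Angew. Math. 441 (1993), 33–44.

[Ho] M.-C. Hong, *Heat flow for the Yang–Mills–Higgs field and the Hermitian Yang–Mills–Higgs metric*, Ann. Global Anal. Geom. 20 (2001), 23–46.

[Ma] I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962), 319–343.

[Th] M. Thaddeus, *Stable pairs, linear systems and the Verlinde formula*, Invent. Math. 117 (1994), 317–353.

[Tr] S. Trautwein, *Convergence of the Yang–Mills–Higgs flow on gauged holomorphic maps and applications*, Internat. J. Math. 29 (2018); arXiv:1610.02245.

[Ve] S. Venugopalan, *Yang–Mills heat flow on gauged holomorphic maps*, J. Symplectic Geom. 14 (2016); arXiv:1201.1933.

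[Wi] G. Wilkin, *Equivariant Morse theory for the norm-square of a moment map on a variety*, arXiv:1702.05223.

[WW] R. A. Wentworth and G. Wilkin, *Morse theory and stable pairs*, in Variational Problems in Differential Geometry, Cambridge University Press, 2011, 142–180; arXiv:1002.3124. Numbering refers to the arXiv version.

[WW2] R. A. Wentworth and G. Wilkin, *Cohomology of $U(2,1)$ representation varieties of surface groups*, arXiv:1109.0197.
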